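\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cyc}{\sum_{\rm cyc}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title{Deformations of the Poisson bracket\\ on Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the formal bidifferential deformations of the Lie algebra of
functions on a Poisson manifold of arbitrary, varying rank, under a condition
on the zeros of the Poisson tensor. Each deformation is the commutator of a
star product in which the square of Planck's constant has been set equal to a
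central element. The equivalence classes correspond to pairs consisting of a
formal Poisson structure and one of its Casimirs. For an analytic Poisson
tensor, the condition is that the tensor and its modular vector field have no
common factor, and it is necessary and sufficient for the classification to
hold locally at every order. With no condition on the zeros, we show that for
universal formulas the Jacobi identity alone forces an associative product.
\end{abstract}

\section{Introduction}

Throughout, $\Lambda$ is a Poisson tensor on a smooth manifold $M$,
$A=C^\infty(M)$ is the space of real functions, and $\{f,g\}=\Lambda(df,dg)$.
Multidifferential operators have locally bounded order, and multivector fields
are viewed as skewsymmetric multiderivations. For a skewsymmetric bilinear map
$B$ we put $\Jac(B)(f,g,h)=\cyc B(B(f,g),h)$.

\begin{defi}\cite{FLS,V}\label{def:def}
A {\bf deformation of the Poisson bracket} is a series
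$B=\{\,,\,\}+\sum_{r\ge1}\nu^rB_r$ of skewsymmetric bidifferential operators,
vanishing on constants, with $\Jac(B)=0$. An {\bf equivalence} from $B$ to $B'$
is a series $T=\id+\sum_{r\ge1}\nu^rT_r$, the $T_r$ being differential
operators vanishing on constants, with $TB(f,g)=B'(Tf,Tg)$. Working modulo
$\nu^{n+1}$ gives the same notions {\bf at order $n$}.
\end{defi}

No product enters this definition. The commutator of a star product
\cite{BFFLS} gives a deformation, and so does a deformation of the tensor
$\Lambda$. The basic question is whether the Lie algebra of classical
observables can be deformed in any other way.

For symplectic manifolds this was settled by the work of Vey \cite{V}, Gutt
\cite{G1,G2}, Lichnerowicz \cite{L}, and De Wilde and Lecomte \cite{DL1,DL2};
see also \cite{Ar}. For Poisson manifolds of constant rank we refer to
\cite{Me,Ma}. On a general Poisson manifold, the \emph{associative}
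deformations are classified by the formality theorem, which we use in the
following form.

\begin{theorem}{\rm\cite{K,D}}\label{thm:formality}
There is an $L_\infty$ quasi-isomorphism from the graded Lie algebra
$T_{poly}(M)$ of multivector fields to the differential graded Lie algebra
$D_{poly}(M)$ of multidifferential operators. It can be chosen equivariant
under any Lie group $\Gamma$ acting on $M$ and preserving a torsionfree
connection.
\end{theorem}

Ammar, Chloup and Gutt \cite{ACG} showed that the resulting star products can
be given by universal formulas in $\Lambda$ and a connection, and that such
formulas are unique up to equivalence at order $3$. These results take
associativity as given. To our knowledge, the Lie deformations have not been
classified when the rank of $\Lambda$ varies. We show that they have the
following parameters.

\begin{defi}
A {\bf pair} $(\pi,\lambda)$ consists of a series of bivector fields
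$\pi=\Lambda+\sum_{r\ge1}\nu^r\pi_r$ and a series of functions
$\lambda=\sum_{r\ge1}\nu^r\lambda_r$. It is {\bf admissible} if
\[
\Jac(\pi)=0,\qquad \pi(\lambda,\cdot)=0 .
\]
Two pairs are {\bf gauge equivalent} if they are related by $\exp\mathcal L_V$
for a series of vector fields $V=\sum_{r\ge1}\nu^rV_r$.
\end{defi}

Given an admissible pair, quantize $\pi$ using a second parameter $s$. The
Casimir $\lambda$ becomes a central element $\hat\lambda$ of the star product,
and one can form the associative algebra
\begin{equation}\label{eq:alg}
\bigl(A[[\nu,s]],*\bigr)\big/(s^2-\hat\lambda)\;=\;A[[\nu]]\oplus sA[[\nu]] .
\end{equation}
For $f,g\in A[[\nu]]$, its commutator has the form
$f*g-g*f=2s\,B^{\pi,\lambda}(f,g)$. We call $B^{\pi,\lambda}$ a {\bf standard
deformation}. Thus $\lambda$ plays the role of the square of Planck's constant.
It may vary from leaf to leaf, vanish, or change sign.

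\begin{defi}\label{def:prim}
The tensor $\Lambda$ is {\bf primitive} if, at each point $z$ where
$\Lambda(z)=0$,
\begin{enumerate}
\item[(i)] the Taylor series of the components $\Lambda^{ij}$ and of the
components $\phi^i=\sum_j\p_j\Lambda^{ij}$ of the modular vector field have no
common noninvertible factor;
\item[(ii)] $\Lambda$ has a nonzero linear part, or is real analytic in some
chart around $z$.
\end{enumerate}
\end{defi}

Condition (i) is independent of the chart, since $\phi$ is well defined up to a
Hamiltonian vector field. Nothing is required at points of nonzero rank,
however singular the symplectic foliation is there. If (i) fails at $z$, the
isotropy Lie algebra at $z$ is unimodular and its derived algebra has dimension
at most $1$. Hence the following are primitive:
\begin{itemize}
\item every Poisson tensor without zeros;
\item every Poisson tensor whose isotropy algebras at its zeros are neither
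abelian nor sums of a Heisenberg algebra and a (possibly zero) abelian algebra,
for instance log symplectic structures and duals of semisimple Lie algebras;
\item every analytic Poisson tensor whose complex zero set has codimension at
least $2$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be primitive. Then $(\pi,\lambda)\mapsto B^{\pi,\lambda}$ induces
a bijection from the gauge classes of admissible pairs onto the equivalence
classes of deformations of the Poisson bracket. The same holds at every finite
order.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\Lambda$ be a nonzero germ of a real analytic Poisson tensor at a zero $z$
where (i) fails. Then there is a deformation at order $1$, defined near $z$,
which is equivalent to a standard one on no neighbourhood of $z$.
\end{theorem}

Section \ref{sec:ex} gives two formal deformations which are not standard.
Section \ref{sec:coh} computes the second Chevalley cohomology and proves
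Theorem \ref{thm:sharp}. The standard deformations are constructed in section
\ref{sec:con}. Theorem \ref{thm:main} is proved in section \ref{sec:class},
where we also remove the requirement that cochains vanish on constants.
Section \ref{sec:univ} treats universal deformations in the sense of
\cite{ACG}, on all Poisson manifolds.

\section{The Vey cocycle and two examples}\label{sec:ex}

For a differential operator $E$ and a skewsymmetric bidifferential operator $C$,
the Chevalley coboundaries are
\[
\delta E(f,g)=\{Ef,g\}+\{f,Eg\}-E\{f,g\},\qquad
\delta C(f,g,h)=\cyc\bigl(\{C(f,g),h\}+C(\{f,g\},h)\bigr).
\]
Modulo $\nu^{n+1}$, the equivalence $\id+\nu^nE$ changes $B$ into
$B-\nu^n\delta E$, and $\Jac(B+\nu^nC)=\Jac(B)+\nu^n\delta C$.

We filter operators by their total order and write symbols as polynomials in
covectors $\xi,\eta,\zeta$. Let $\omega(\xi,\eta)=\Lambda^{ij}\xi_i\eta_j$. If
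$E$ has order $k$ and symbol $e$, the symbol of $\delta E$ in degree $k+2$ is
$-\omega\,\Delta e$, where
\[
\Delta e(\xi,\eta)=e(\xi+\eta)-e(\xi)-e(\eta).
\]
We have $\Delta e(\xi,\xi)=(2^k-2)e(\xi)$. So for $\omega\neq0$, $c\in\R$ and
$e$ homogeneous of degree $k\ge2$,
\begin{equation}\label{eq:obs}
\Delta e=c\,\omega^2\quad\Longrightarrow\quad e=0,\ c=0 .
\end{equation}

\begin{defi}
A {\bf Vey cocycle} is a skewsymmetric bidifferential operator $S$ of total
order at most $6$, with symbol $\omega^3/6$ in degree $6$, such that
$\delta S=0$.
\end{defi}

One example is the operator $\frac16S^3_\nabla$ attached to a torsionfree
connection in \cite[\S2]{ACG}. We shall see that a standard deformation has
$B_1=\pi_1+\lambda_1S$ for a certain Vey cocycle $S$. In this section and the
next, $S$ is any Vey cocycle.

\begin{lemma}\label{lem:uniq}
Assume that $\Lambda\ne0$ on a dense set, and let $c\in A$. If $\delta E+cS$
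has total order at most $5$, then $c=0$. If it has total order at most $2$, then
moreover $E$ has order at most $1$.
\end{lemma}
\begin{proof}
Work where $\Lambda\neq0$ and apply \eqref{eq:obs} to the successive symbols,
starting from the top. The function $c$ is reached together with the terms of
order $4$ of $E$.
\end{proof}

On $\R^3$ let $\Pi=\p_y\otimes\p_z-\p_z\otimes\p_y$, and regard its powers as
bidifferential operators.

\begin{ex}
For the Heisenberg structure $\Lambda=x\Pi$, the Moyal bracket gives the
deformation
\[
B=x\sum_{k\ge0}\frac{\nu^k}{(2k+1)!}\,\Pi^{2k+1}.
\]
If $B_1=\delta E+cS+P$ with $P$ a bivector field, Lemma \ref{lem:uniq} gives
$c=x^{-2}$ on $\{x\neq0\}$. So $B$ is not equivalent to a standard deformation.
\end{ex}

\begin{ex}
For $\Lambda=x^3\Pi$, put $K=(\p_x-x^{-1})\p_y^2$ and $T=\id+\nu K$. Since
$K(xf)=x\p_x\p_y^2f$, the bracket
\[
B(f,g)=T^{-1}\{Tf,Tg\}=x\,(1+\nu\p_x\p_y^2)^{-1}\,\Pi(xTf,\,xTg)
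\]
has polynomial coefficients. It is a deformation on $\R^3$ which is trivial on
$\{x\ne0\}$. If $B_1=\delta K$ were $\delta E+cS+P$ with $E$ smooth, then $E-K$
would have order at most $1$, which is impossible. So $B$ is not equivalent to
a standard deformation either.
\end{ex}

\section{Infinitesimal deformations -- Chevalley cohomology}\label{sec:coh}

In this section cochains need not vanish on constants. As in the symplectic
case \cite{V,G2}, we lower the order of a cochain one step at a time. The
additional work lies in the degeneracy of $\omega$ and in extending the result
across the zeros of $\Lambda$.

On symbols of $2$-cochains, $\delta$ induces
\begin{align}
\delta_0C&=\cyc\bigl[\omega(\xi+\eta,\zeta)\,C(\xi,\eta)
      +\omega(\xi,\eta)\,C(\xi+\eta,\zeta)\bigr]\label{eq:d1}\\
&=\cyc\omega(\xi,\eta)\bigl[C(\xi+\eta,\zeta)-C(\xi,\zeta)-C(\eta,\zeta)\bigr].
\label{eq:d2}
\end{align}
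We also use the Hochschild--Kostant--Rosenberg theorem in degree $2$: a
polynomial satisfying
\begin{equation}\label{eq:hoch}
a(\xi,\eta)+a(\xi+\eta,\zeta)=a(\eta,\zeta)+a(\xi,\eta+\zeta)
\end{equation}
is the sum of some $\Delta e$ and a skewsymmetric bilinear form.

\begin{lemma}\label{lem:symb}
Let $\omega\ne0$ be a skewsymmetric bilinear form, of any rank, on a finite
dimensional real vector space. Let $C(\xi,\eta)$ be a skewsymmetric homogeneous
polynomial of degree $m\ge2$ such that
\[
\delta_0C=\cyc\omega(\xi,\eta)^3X(\zeta)
\]
for a polynomial $X$ of degree at most $1$. Then $X=0$. If $m=2$, then $C$ is
bilinear. If $m\ge3$, then $C=-\omega\Delta e+c\,\omega^3/6$, with $e$
homogeneous of degree $m-2$ and $c=0$ unless $m=6$.
\end{lemma}
\begin{proof}
Let $C^k_\zeta(\xi)$ be the part of $C(\xi,\zeta)$ of degree $k$ in $\zeta$.
Expand \eqref{eq:d2} in powers of $\zeta$. Degree $0$ gives
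$\Delta C^0_\zeta=X(0)\omega^2$, so $C^0_\zeta=0$ and $X(0)=0$ by
\eqref{eq:obs}. Degree $1$ then gives $\Delta C^1_\zeta=X(\zeta)\omega^2$. This
settles the case $m=2$. For $m\ge3$ it gives $X=0$ and $C^1_\zeta=0$. Degree
$2$ now gives
\begin{equation}\label{eq:transv}
\bigl[\omega(\zeta,\xi)\,\zeta\!\cdot\!\p_\xi
+\omega(\zeta,\eta)\,\zeta\!\cdot\!\p_\eta\bigr]C=-\omega\,\Delta C^2_\zeta .
\end{equation}

Write the vector space as $W\oplus\ker\omega$. For $\zeta\in W$, the operators
on the left of \eqref{eq:transv} span the diagonal action of
$\mathfrak{sp}(W)$. So $C$ is invariant modulo the submodule of polynomials
$\omega\Delta e$. These are skewsymmetric and killed by $\delta_0$. By complete
reducibility we may subtract one of them and assume that $C$ is invariant. The
first fundamental theorem of invariant theory then gives
\[
C=\sum_j\omega(\xi,\eta)^j\,a_j(\xi,\eta),\qquad
a_j(\eta,\xi)=(-1)^{j+1}a_j(\xi,\eta),
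\]
where $a_j$ depends only on the components in $\ker\omega$.

The quantities $u=\omega(\xi,\eta)$, $v=\omega(\eta,\zeta)$,
$w=\omega(\zeta,\xi)$ are algebraically independent, even if $\dim W=2$. By
\eqref{eq:d1} we have, for each $j$,
\[
\cyc\bigl[(v-w)u^j\,a_j(\xi,\eta)+u(v-w)^j\,a_j(\xi+\eta,\zeta)\bigr]=0 .
\]
For $j=0$, the coefficient of $u$ shows that $a_0$ is bilinear, hence zero as
$m\ge3$. For $j=1$, the coefficient of $uv$ is equation \eqref{eq:hoch} for the
symmetric polynomial $a_1$, so $a_1$ is of the form $\Delta e$. For $j\ge2$,
the coefficient of $uv^j$ gives $a_j(\xi+\eta,\zeta)=a_j(\eta,\zeta)$. So $a_j$
is constant, and is zero for even $j$. For odd $j\ge5$, the coefficient of
$u^{j-2}v^2w$ is $\binom j2a_j$, so $a_j=0$.
\end{proof}

For a differential operator $X$ put $(S\wedge X)(f,g,h)=\cyc S(f,g)\,Xh$. With
$X_c=\{c,\cdot\}$, we have $\delta(cS)=S\wedge X_c$.

\begin{prop}\label{prop:key}
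Let $\Lambda$ be primitive. Let $C$ be a skewsymmetric bidifferential operator
such that
\[
\delta C=S\wedge X+Y,
\]
where $X$ has order at most $1$ and $Y$ has order at most $1$ in each argument.
Then
\[
C=\delta E+cS+P,\qquad X=X_c,
\]
where $E$ is a differential operator vanishing on constants, $c\in A$, and $P$
has order at most $1$ in each argument.
\end{prop}
\begin{proof}
A primitive tensor is nowhere flat, so Lemma \ref{lem:uniq} applies. Two local
solutions therefore have the same $c$, and their operators $E$ differ by a
vector field. They can be glued by a partition of unity, so the problem is
local.

Each point has a connected chart $U$ in which some component of $\Lambda$, say
$a=\Lambda^{12}$, is nowhere zero, or is a nonzero analytic function, or is
itself part of a coordinate system. In all three cases $a$ is nowhere flat and
has the following property:
\begin{quote}
(D) a smooth function on $U$ whose Taylor series at every point is divisible by
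that of $a^N$ is divisible by $a^N$.
\end{quote}
For analytic functions this is the division theorem of \L ojasiewicz
\cite[Ch.~VI]{Mal}, and the third case is analytic in suitable coordinates.

\emph{Step 1: a solution with coefficients in $C^\infty(U)[1/a]$.}
Let $C$ have total order at most $m$, with symbol $C_m$ in degree $m$. We start
with some $m\ge6$ and descend. For $m\ge6$ we have $\delta_0C_m=0$, since
$\delta C$ has total order at most $7$. At each point of $\{a\ne0\}$, Lemma
\ref{lem:symb} gives $C_m=\omega G$ with $G=-\Delta e+c\,\omega^2/6$.

Choose a monomial order in which $a\,\xi_1\eta_2$ is the leading term of
$\omega$. Long division shows that $G$ has coefficients in $C^\infty(U)[1/a]$.
So does $e(\xi)=-G(\xi,\xi)/(2^{m-2}-2)$, and hence so does $c$. Subtracting
$\delta(e(\p))+cS$ lowers the order of $C$. When $m=6$, it also replaces $X$ by
$X-X_c$.

At $m=5$, the lemma applies with one sixth of the principal symbol of $X-X_c$
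on the right, and shows that this symbol vanishes. At $m=4$ it shows in the
same way that the term of order $0$ of $X-X_c$ vanishes. In both cases we lower
the order of $C$ as before. Finally the lemma gives $C_3=0$ and shows that
$C_2$ is bilinear. We obtain $C=\delta E+cS+P$ and $X=X_c$, with
$E=\sum_{|\alpha|\ge2}e_\alpha\p^\alpha$ and
$e_\alpha,c\in C^\infty(U)[1/a]$.

\emph{Step 2: there are no poles.}
Fix a point of $U$ and let $R$ be the ring of formal power series at that
point. The $e_\alpha$ and $c$ have expansions in the fraction field of $R$. By
(D), it suffices to show that these lie in $R$. Since $R$ is factorial, it
suffices to show that they lie in the localization $R_{(p)}$ for each prime
element $p$. This ring is stable under the $\p_i$.

Suppose that $p$ does not divide all the $\Lambda^{ij}$. By Gauss's lemma,
every division by $\omega$ in Step 1 takes place over $R_{(p)}$, and we are
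done.

Suppose now that $\Lambda=p\Lambda_0$. By (i), some
$\phi^i\equiv\sum_j\Lambda_0^{ij}\p_jp$ is nonzero modulo $p$. For the
coordinate $y=x^i$ we then have
\[
X_y=pH,\qquad H=\sum_j\Lambda_0^{ij}\p_j,\qquad h:=H(p)\in R_{(p)}^\times .
\]
We claim that if a symmetric contravariant $k$-tensor has a pole along $p$,
then so does its Lie derivative along $X_y$. Write the tensor as $p^{-r}\tau$,
with $r\ge1$ and $\tau\not\equiv0$ modulo $p$. For a vector field $Z$ over
$R_{(p)}$ we have $[pH,Z]\equiv-Z(p)H$ modulo $p$. Therefore
\[
p^{r}\mathcal L_{X_y}(p^{-r}\tau)\equiv-h\,(r+N)\tau \pmod p,
\]
where $N$ is the derivation of the symmetric algebra which extends the
projector $Z\mapsto h^{-1}Z(p)H$. On $k$-tensors the eigenvalues of $N$ belong
to $\{0,\dots,k\}$. So $r+N$ is invertible, and the claim follows.

Now $X_yc=-Xy$ has no pole, so $c$ has none, by the claim for $k=0$. Hence
$\delta E+P$ has no pole. Since $Ey=0$, we have $\delta E(y,\cdot)=[X_y,E]$,
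and the terms of order at least $2$ of this commutator have no pole. If $E$ had
a pole, the claim, applied to the highest order in which a pole occurs, would
contradict this.

Thus $E$ and $c$ are smooth, and so is $P=C-\delta E-cS$.
\end{proof}

Taking $X=Y=0$ and using Lemma \ref{lem:uniq}, we obtain the extension of
Gutt's computation \cite{G2} in degree $2$.

\begin{cor}\label{cor:H2}
If $\Lambda$ is primitive and $S$ vanishes on constants, the second cohomology
of the complex of differential Chevalley cochains vanishing on constants is
$H^2_\Lambda(M)\oplus H^0_\Lambda(M)\,[S]$. Here $H^\bullet_\Lambda(M)$ is the
Poisson cohomology.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Formal power series are faithfully flat over convergent ones. So the germs
$\Lambda^{ij}$ and $\phi^i$ have a common irreducible analytic factor $p$.
Write $\Lambda=p\Lambda_0$. Then $p$ divides the vector field
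$\Lambda_0(p,\cdot)$.

Some $\p_ip$ is not divisible by $p$. Choose $j\ne i$ and put
\[
V=(\p_ip)\,\p_j-(\p_jp)\,\p_i,\qquad K=p^{-1}V^2 .
\]
Since $Vp=0$, we have $K\{f,g\}=V^2\Lambda_0(f,g)$. Also
\[
\{Kf,g\}=\Lambda_0(V^2f,g)-(V^2f)\,p^{-1}\Lambda_0(p,g).
\]
So $\delta K$ has analytic coefficients, and $\{\,,\,\}+\nu\,\delta K$ is a
deformation at order $1$.

Suppose that $\delta K=\delta E+cS+P$ near $z$, with $E$, $c$ and the bivector
field $P$ smooth. By Lemma \ref{lem:uniq}, $K-E$ has order at most $1$, so
$(\p_ip)^2/p$ is smooth. Then $p$ divides $(\p_ip)^2$ formally, hence
analytically. This is a contradiction.
\end{proof}

\section{Construction of the standard deformations}\label{sec:con}

In this section $\Lambda$ is arbitrary. An operator with $k+1$ arguments has
degree $k$. The involution
\[
(\sigma C)(f_0,\dots,f_k)=(-1)^{k(k-1)/2}\,C(f_k,\dots,f_0)
\]
is an automorphism of $D_{poly}(M)$. It acts on multivector fields of degree
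$k$ by $(-1)^k$. The next lemma is known to specialists; we include a proof.

\begin{lemma}\label{lem:U}
With $\Gamma$ as in Theorem \ref{thm:formality}, there is a
$\Gamma$-equivariant $L_\infty$ morphism $U:T_{poly}(M)\to D_{poly}(M)$ which
commutes with $\sigma$, whose values vanish on constants, and for which $U_1$
is the inclusion.
\end{lemma}
\begin{proof}
The connection identifies the Hochschild complex with the sections of a bundle
associated with a complex of semisimple $GL_d\times\mathbb Z/2$-modules,
$d=\dim M$. So there is a contraction onto $T_{poly}$ which commutes with
$\Gamma$ and $\sigma$ and preserves the quasi-isomorphic subcomplex of
operators vanishing on constants. Homotopy transfer gives an $L_\infty$
structure $Q$ on $T_{poly}$, with $Q_1=0$ and $Q_2$ the Schouten bracket. It
also gives a quasi-isomorphism $I:(T_{poly},Q)\to D_{poly}$ with all the
required properties, and an equivariant quasi-inverse.

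Composing this quasi-inverse with the morphism of Theorem \ref{thm:formality}
gives a $\Gamma$-equivariant isomorphism $G$ from the Schouten algebra to
$(T_{poly},Q)$. Since $G_1$ is an automorphism of the Schouten algebra, we may
assume that $G_1=\id$. Then $g=G^{-1}\sigma G\sigma$ is a locally unipotent
$L_\infty$ automorphism with $\sigma g\sigma=g^{-1}$. Hence
$G\exp(\frac12\log g)$ commutes with $\sigma$, and we take
$U=I\,G\exp(\frac12\log g)$.
\end{proof}

Let $\mu$ be the pointwise product, and let $\varepsilon$ be a variable of
degree $2$ with $\varepsilon^2=0$. For any pair, admissible or not, put
$\gamma=s\pi+\varepsilon\lambda$ and define $*$ and $\hat\lambda$ by
\begin{equation}\label{eq:push}
*+\varepsilon\hat\lambda=\mu+\sum_{k\ge1}\frac1{k!}\,U_k(\gamma,\dots,\gamma).
\end{equation}
Admissibility is the Maurer--Cartan equation for $\gamma$. It therefore implies
that $*$ is associative and $\hat\lambda$ is central. The same implication
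holds modulo any power of $\nu$.

Put $t=s^2$. Since $\sigma\gamma=-\gamma$, we have
\[
f*g=f\circ_tg+s\,B_t(f,g),\qquad \hat\lambda\in\nu A[[\nu,t]],
\]
where $\circ_t$ is symmetric, $B_t$ is skewsymmetric, and both are series in
$\nu$ and $t$. At $t=0$, the triple $(\circ_t,B_t,\hat\lambda)$ reduces to
$(\mu,\pi,\lambda)$.

\begin{lemma}\label{lem:S}
There is a differential operator $E_0$, vanishing on constants and independent
of the pair, such that after conjugating \eqref{eq:push} by $\exp(tE_0)$ the
coefficient $S$ of $\nu^0t^1$ in $B_t$ is a Vey cocycle.
\end{lemma}
\begin{proof}
At $\nu=0$ write $*=\mu+s\Lambda+s^2C_2+s^3S+\cdots$. The Jacobi identity for
$B_t$ gives $\delta S=0$. In a chart, the Hochschild differential is $A$-linear
and preserves the degree of symbols. The Moyal symbols $\omega^k/k!$ solve the
associativity equations in top degree. So the components of degree at least $4$
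of $C_2-\omega^2/2$ satisfy \eqref{eq:hoch} and are coboundaries.

With a partition of unity we find $E_0$ such that the conjugated $C_2$ has
total order at most $4$ and symbol $\omega^2/2$. Now the components of degree
at least $6$ of $S-\omega^3/6$ satisfy \eqref{eq:hoch}. They are skewsymmetric,
so they vanish.
\end{proof}

We include this conjugation in the definition of $*$ and $\hat\lambda$. From
now on $S$ denotes this Vey cocycle.

On $A[[\nu,t]]$, let $\ev$ be evaluation at $t=0$, and put
$\theta F=(F-\ev F)/t$ and $LF=\hat\lambda\circ_tF$. Since $L$ is divisible by
$\nu$, every $F$ is uniquely the sum of an element of $A[[\nu]]$ and an element
of the image of $t-L$:
\begin{equation}\label{eq:div}
F=\rho F+(t-L)\,\theta(1-L\theta)^{-1}F,\qquad \rho:=\ev\,(1-L\theta)^{-1}.
\end{equation}

\begin{defi}
For $f,g\in A[[\nu]]$ put $B^{\pi,\lambda}(f,g)=\rho B_t(f,g)$ and
$f\circ g=\rho(f\circ_tg)$.
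\end{defi}

Both are series in $\nu$ of bidifferential operators. The bracket
$B^{\pi,\lambda}$ vanishes on constants, and $B^{\pi,0}=\pi$. For an admissible
pair, \eqref{eq:div} gives the decomposition \eqref{eq:alg}, and the product of
that algebra is $f\circ g+sB^{\pi,\lambda}(f,g)$.

\begin{prop}\label{prop:std}
Let $n\ge1$, and let $\equiv$ denote congruence modulo $\nu^{n+1}$.
\begin{enumerate}
\item[(a)] If $(\pi',\lambda')\equiv(\pi+\nu^nP,\lambda+\nu^nc)$, then
$B^{\pi',\lambda'}\equiv B^{\pi,\lambda}+\nu^n(P+cS)$.
\item[(b)] If $(\pi,\lambda)$ is admissible modulo $\nu^n$, then
$\Jac(B^{\pi,\lambda})\equiv\Jac(\pi)+S\wedge\pi(\lambda,\cdot)$.
\item[(c)] A gauge transformation $\exp\mathcal L_V$ between admissible pairs
induces an equivalence $T^V$ of the standard deformations, which also
intertwines the products $\circ$. If $V=\nu^nV_n$, then
$T^V\equiv\id+\nu^nV_n$. The same holds at any finite order.
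\end{enumerate}
\end{prop}
\begin{proof}
(a) The differences $B_t'-B_t$ and $L'-L$ are divisible by $\nu^n$, and $L,L'$
are divisible by $\nu$. So
\[
\rho'B_t'-\rho B_t\equiv\ev\bigl(B_t'-B_t+(L'-L)\theta B_t\bigr)
\equiv\nu^n(P+cS).
\]

(b) Write $B=B^{\pi,\lambda}$. By \eqref{eq:div}, $B(f,g)=B_t(f,g)-(t-L)F$,
where $F=S(f,g)$ modulo $(\nu,t)$. The product $*$ is associative modulo
$\nu^n$, so $B_t(\cdot,h)$ is a derivation of $\circ_t$ modulo $\nu^n$. As
$\hat\lambda$ is divisible by $\nu$, this gives
\[
B_t((t-L)F,h)\equiv(t-L)B_t(F,h)-F\circ_tB_t(\hat\lambda,h).
\]
Since $\rho$ kills the image of $t-L$, we get
\[
B(B(f,g),h)\equiv\rho\bigl(B_t(B_t(f,g),h)+F\circ_tB_t(\hat\lambda,h)\bigr).
\]
Take the cyclic sum. Both $\Jac(B_t)$ and $B_t(\hat\lambda,\cdot)$ are
divisible by $\nu^n$, and $\rho\equiv\ev$ on multiples of $\nu^n$. This gives
(b).

(c) An $L_\infty$ morphism carries the path
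$\gamma_u=\exp(u\mathcal L_V)\gamma$ of Maurer--Cartan elements to the gauge
path generated by
\[
D_u=\sum_{k\ge0}\frac1{k!}\,U_{k+1}(V,\gamma_u,\dots,\gamma_u),
\]
which we conjugate by $\exp(tE_0)$. This generator has no
$\varepsilon$-component, because $D_{poly}$ is zero in degree $-2$. It is even
in $s$, vanishes on constants, is linear in $V$, and equals $V$ at $t=0$.

Solve $\dot T_u=D_uT_u$ with $T_0=\id$. Then $T_1$ is $\R[[\nu,t]]$-linear and
carries $(\circ_t,B_t,\hat\lambda)$ to the corresponding triple of the new
pair. It induces an isomorphism of the quotients by the images of $t-L$ and
$t-L'$. This isomorphism is $T^V=\rho'\,T_1|_{A[[\nu]]}$.
\end{proof}

\section{Equivalence of deformations -- Classification}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map on classes is well defined by Proposition \ref{prop:std}. Both
inductions below converge $\nu$-adically, and both can be stopped at any finite
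order.

\emph{Surjectivity.} Let $B$ be a deformation. Suppose that
$B=B^{\pi,\lambda}$ modulo $\nu^n$, for a pair which is admissible modulo
$\nu^n$. This holds for $n=1$. Let $C$, $X$, $Y$ be the coefficients of $\nu^n$
in $B-B^{\pi,\lambda}$, $\pi(\lambda,\cdot)$ and $\Jac(\pi)$. By Proposition
\ref{prop:std}(b),
\begin{equation}\label{eq:obstr}
\delta C+S\wedge X+Y=0 .
\end{equation}
Proposition \ref{prop:key} gives $C=\delta E+cS+P$. Here $P$ vanishes on
constants, so it is a bivector field.

Apply the equivalence $\id+\nu^nE$ to $B$, and replace the pair by
$(\pi+\nu^nP,\lambda+\nu^nc)$. By Proposition \ref{prop:std}(a), the new $C$ is
zero. Equation \eqref{eq:obstr} for the new data reads $S\wedge X+Y=0$. Its
symbols in degrees $7$ and $6$ give $X=0$, by Lemma \ref{lem:symb} and the
density of $\{\Lambda\neq0\}$. Then $Y=0$. So the new pair is admissible modulo
$\nu^{n+1}$, and the induction continues.

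\emph{Injectivity.} Let $T$ be an equivalence from $B^{\pi,\lambda}$ to
$B^{\pi',\lambda'}$. Suppose that, modulo $\nu^n$, the pairs agree and $T=\id$.
This holds for $n=1$. At order $\nu^n$ we get
\[
\delta T_n+(\lambda'_n-\lambda_n)S+(\pi'_n-\pi_n)=0 .
\]
By Lemma \ref{lem:uniq}, $T_n$ is a vector field. Put $V=\nu^nT_n$. Replace
$(\pi,\lambda)$ by its image under $\exp\mathcal L_V$, and $T$ by
$T(T^V)^{-1}$. Now $T_n=0$, and the same equation shows that the pairs agree
modulo $\nu^{n+1}$. In the limit we obtain a gauge equivalence of the two
pairs.
\end{proof}

The proof writes $T$ as a convergent product of maps $T^V$. This gives the
first assertion below. The rest follows from the associativity of
\eqref{eq:alg}, with $q=\rho(t)$.

\begin{cor}\label{cor:JL}
Let $\Lambda$ be primitive. Every equivalence of standard deformations
intertwines their products $\circ$. Every deformation $B$ admits a commutative
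bidifferential product $\circ=\mu+O(\nu)$ with unit $1$, and an element
$q\in\nu A[[\nu]]$ with $B(q,\cdot)=0$, such that
\begin{align}
B(f\circ g,h)&=f\circ B(g,h)+g\circ B(f,h),\label{eq:leib}\\
(f\circ g)\circ h-f\circ(g\circ h)&=q\circ B(B(h,f),g).\label{eq:ass}
\end{align}
\end{cor}

For a scalar $q$, these are the axioms of a Jordan--Lie, or Livernet--Loday,
algebra \cite{GP,MR}. Together with the Jacobi identity they make
$\circ+\sqrt q\,B$ associative.

\begin{ex}
Let $\mathfrak g$ be a compact semisimple Lie algebra. Then
$H^1_\Lambda(\mathfrak g^*)=H^2_\Lambda(\mathfrak g^*)=0$ by \cite{GW}. So
every $\pi$ is gauge equivalent to $\Lambda$, and the stabilizer of $\Lambda$
fixes the Casimirs. The deformations of the Lie--Poisson bracket are therefore
classified by $\nu\,C^\infty(\mathfrak g^*)^{\mathfrak g}[[\nu]]$.
\end{ex}

We now allow the operators $B_r$ and $T_r$ of Definition \ref{def:def} not to
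vanish on constants. Following Lichnerowicz's Poissonization of Jacobi
structures, consider $M\times\R$, with coordinate $\tau$ on $\R$ and Poisson
tensor $e^{-\tau}\Lambda$. An object has \emph{weight} $k$ if
$\mathcal L_{\p_\tau}$ acts on it by $k$. A \emph{homogeneous pair} is a pair
on $M\times\R$ of weights $(-1,2)$, that is, of the form
\[
\bigl(e^{-\tau}(\pi+\p_\tau\wedge Z),\ e^{2\tau}\lambda\bigr)
\]
with $Z=O(\nu)$ a series of vector fields on $M$. It is admissible exactly when
$\pi(f,g)+fZg-gZf$ satisfies the Jacobi identity, $Z\lambda=0$ and
$\pi(\lambda,\cdot)+2\lambda Z=0$.

\begin{theorem}\label{thm:jacobi}
Let $\Lambda$ be primitive. With no condition on constants, the equivalence
classes of deformations of the Poisson bracket are in bijection with the
admissible homogeneous pairs, modulo gauge transformations of weight $0$.
\end{theorem}
\begin{proof}
Apply section \ref{sec:con} to $M\times\R$, with $\Gamma$ the translations in
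$\tau$. Using charts and a partition of unity from $M$, the operator $E_0$ has
weight $-2$. Give $s$ weight $1$. For a homogeneous pair, $*$ and $\rho$ then
preserve weights, and the standard bracket has weight $-1$. It restricts to
$e^\tau A[[\nu]]$, which we identify with $A[[\nu]]$. At $\nu=0$ the
restriction is $\{\,,\,\}$.

Restriction to $e^\tau A$ identifies the multivector fields of a given weight
with the skewsymmetric operators on $M$ of order at most $1$ in each argument.
The Vey cocycle $\tilde S$ of $M\times\R$ has weight $-3$. Since $e^\tau$ is a
Casimir, $S(f,g)=e^\tau\tilde S(e^\tau f,e^\tau g)$ is a Vey cocycle on $M$.

Proposition \ref{prop:std} thus restricts to the same statements on $M$, where
now $P$, $V_n$, $X$ and $Y$ are arbitrary skewsymmetric operators of order at
most $1$ in each argument. Lemma \ref{lem:uniq} and Proposition \ref{prop:key}
were proved in this generality. So the proof of Theorem \ref{thm:main} applies
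unchanged.
\end{proof}

\begin{rem}
Condition (ii) of Definition \ref{def:prim} was used only to obtain the
division property (D). We do not know whether it can be dropped, and we do not
classify the deformations when (i) fails.
\end{rem}

\section{Universal deformations}\label{sec:univ}

Following \cite{ACG}, a \emph{universal operator} assigns an operator to every
Poisson manifold with a torsionfree connection $\nabla$. It is given by one
fixed linear combination of complete contractions of the tensors
$\nabla^k\Lambda$, the derivatives $\nabla^kR$ of the curvature, and the
symmetrized covariant derivatives of the arguments. Its \emph{degree} is its
degree in $\Lambda$. It is of \emph{no-loop type} if no factor is contracted
with itself. A \emph{universal star product} is a star product
$\mu+\sum\nu^rC_r$ with $C_r$ universal of degree $r$ and
$C_1(f,g)-C_1(g,f)=2\{f,g\}$. (In \cite{ACG} it is also required to be of
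no-loop type; we treat both versions.)

\begin{defi}
A {\bf universal deformation} is a series $B=\{\,,\,\}+\sum\nu^rB_r$, with
$B_r$ universal of degree $r+1$, which is a deformation of the Poisson bracket
for every $(M,\Lambda,\nabla)$.
\end{defi}

\begin{theorem}\label{thm:univ}
Let $B$ be a universal deformation. There is a unique series
$\circ=\mu+\sum_{r\ge1}\nu^r\mu_r$, with $\mu_r$ symmetric and universal of
degree $r$, which satisfies \eqref{eq:leib}. It has unit $1$, and it satisfies
\eqref{eq:ass} with $q=\kappa\nu^2$ for a real constant $\kappa$.

The map $*\mapsto(f*g-g*f)/2\nu$ is a bijection from the universal star
products onto the universal deformations with $\kappa=1$. It restricts to a
bijection between those of no-loop type.
\end{theorem}

So a universal deformation either belongs to a Poisson algebra ($\kappa=0$), or
becomes the commutator of a universal star product after a real or imaginary
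rescaling of $\nu$. The proof does not use formality. It couples $M$ to one
extra degree of freedom, in the spirit of the composability argument of Grgin
and Petersen \cite{GP}, where however both products are given in advance.

\begin{lemma}\label{lem:inv}
A universal bidifferential operator $D$ which is always invariant under all
Hamiltonian vector fields is a constant linear combination of $\mu$ and
$\{\,,\,\}$.
\end{lemma}
\begin{proof}
Replacing $M$ by its product with the flat symplectic plane, we may assume that
$\Lambda$ has no zeros. By density it suffices to work near a point where the
rank is locally constant, in coordinates in which $\Lambda$ is constant.

Invariance under linear Hamiltonians shows that the full symbol $D(\xi,\eta)$
is constant along the leaves. Invariance under $e^{\zeta\cdot x}$ then reads
\[
\omega(\zeta,\xi)\bigl[D(\xi+\zeta,\eta)-D(\xi,\eta)\bigr]
+\omega(\zeta,\eta)\bigl[D(\xi,\eta+\zeta)-D(\xi,\eta)\bigr]=0 .
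\]
Take $\omega(\zeta,\eta)=0$ or $\omega(\zeta,\xi)=0$. We see that $D$ does not
change when one of $\xi,\eta$ moves and $\omega(\xi,\eta)\neq0$ stays fixed.
Two generic points of a level set of $\omega$ are joined by three such moves.
So $D=\beta(\omega)$ for a polynomial $\beta$, and the equation becomes
$w\beta(u-v)-v\beta(u-w)=(w-v)\beta(u)$. Hence $\beta''=0$, and
$D=\beta_0\,\mu+\beta_1\{\,,\,\}$ with $\beta_0,\beta_1$ constant along the
leaves.

Let $x\ne x'$ be nearby points of a leaf. Modify $\nabla$, away from $x$, so
that it is the flat connection of the chart near $x'$. This does not change
$\beta_i(x)$. But $\beta_0(x')$ and $\beta_1(x')$ are now the constant
coefficients of $\mu$ and $\{\,,\,\}$ in the formula for $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Give $M\times\R^2$ the product Poisson tensor and connection, the plane being
flat and symplectic. The tensors $\nabla^kR$ and $\nabla^{k+1}\Lambda$, for
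$k\geq 0$, have no components along $\R^2$. So the plane enters a contraction
only through undifferentiated factors $\Lambda$ contracted directly with the
two arguments. These are the factors $\omega(\xi,\eta)$ of the symbol.
Symmetrized covariant derivatives are Taylor coefficients in normal
coordinates. Hence, for $f,g\in A$ and linear functions $\alpha,\beta$ on
$\R^2$,
\[
B(fe^\alpha,ge^\beta)=B^{[z]}(f,g)\,e^{\alpha+\beta},
\qquad z=\{\alpha,\beta\}\in\R,
\]
where $B^{[z]}$ is obtained from $B$ by replacing each such factor $\omega$ by
$\omega+z$. Expand
\[
B^{[z]}(f,g)=B(f,g)+z\,f\circ g+z^2\,b(f,g)+\cdots .
\]
Then $\circ=\mu+O(\nu)$ is symmetric and $b$ is skewsymmetric. Their
coefficients of $\nu^r$ are universal, of degrees $r$ and $r-1$ respectively.
They are of no-loop type if $B$ is.

The Jacobi identity on $M\times\R^2$ gives, for independent variables $u,v,w$,
\[
B^{[v-w]}(B^{[u]}(f,g),h)+B^{[w-u]}(B^{[v]}(g,h),f)
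+B^{[u-v]}(B^{[w]}(h,f),g)=0 .
\]
The coefficient of $u$ is \eqref{eq:leib}. The coefficient of $u^2$ says that
each $B(\cdot,h)$ is a derivation of $b$. The coefficient of $uv$ is
\begin{equation}\label{eq:uv}
(f\circ g)\circ h-f\circ(g\circ h)=2\,b(B(h,f),g).
\end{equation}

If all the $B(\cdot,h)$ are derivations of a series of universal operators,
then Lemma \ref{lem:inv} applies to its lowest nonzero coefficient. That
coefficient is therefore a multiple of $\mu$, of degree $0$, or a multiple of
$\{\,,\,\}$, of degree $1$. We use this three times.
\begin{itemize}
\item It gives $2b=\kappa\nu^2\{\,,\,\}+O(\nu^3)$ for a constant $\kappa$, and
then $2b-\kappa\nu^2B=0$. So \eqref{eq:uv} is \eqref{eq:ass} with
$q=\kappa\nu^2$.
\item By \eqref{eq:leib}, the operator $f\mapsto1\circ f-f$ commutes with all
the $B(\cdot,h)$. So the series $(1\circ f-f)\circ g$ is invariant. Its lowest
nonzero coefficient would have positive degree and would not differentiate $g$,
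which is impossible. Thus $1$ is a unit.
\item The difference of two symmetric series satisfying \eqref{eq:leib} is
invariant and symmetric, with coefficients of positive degree. So it vanishes,
and $\circ$ is unique.
\end{itemize}

If $\kappa=1$, then $\circ+\nu B$ is a universal star product with commutator
$2\nu B$. Conversely, let $*$ be a universal star product with commutator
$2\nu B$. Its symmetric part satisfies \eqref{eq:leib}, and \eqref{eq:ass} with
$q=\nu^2$. By uniqueness this symmetric part is $\circ$, and $\kappa=1$.
\end{proof}

\end{document}
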